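\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\wg}{\wedge}
\newcommand{\la}{\lambda}
\newcommand{\chr}{\operatorname{char}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Linear Bound for the Symbol Length of $H_2^n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a field of characteristic $2$, let $n\geq 2$, and let $u^n(F)$ be the supremum of the dimensions of the anisotropic forms in $I_q^nF$. We prove that $sl_2^n(F)\leq (n-1)(\frac{u^n(F)}{2}-n)+1$ whenever $2^n\leq u^n(F)<\infty$. The earlier bound, due to Chapman and McKinnie, has degree $n-1$ and requires $u^2(F)<\infty$. Our bound holds form by form: over any field of characteristic $2$, the cohomological invariant of a nonhyperbolic form of dimension $2m$ in $I_q^nF$ is a sum of at most $(n-1)(m-n)+1$ symbols. Linear growth in $m$ is optimal for every $n$. We also show that such a form is Witt equivalent to a sum of fewer than $2^m$ $n$-fold Pfister forms, and that $sl_p^{n+1}(F)\leq n(r-n)+1$ for every field of characteristic $p$ and $p$-rank $r\geq n$.
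\end{abstract}

\section{Introduction}

Over a field $F$ of characteristic $p$, every class in the Kato--Milne cohomology group $H_p^n(F)$ is a sum of symbols. The least number of symbols needed is the symbol length of the class, and $sl_p^n(F)$ denotes the supremum of these lengths. For $p=2$, each class is the invariant $e^n(\varphi)$ of a quadratic form $\varphi\in I_q^nF$ \cite{Kato}. One can therefore try to bound $sl_2^n(F)$ by means of $u^n(F)$, the supremum of the dimensions of the anisotropic forms in $I_q^nF$.

Chapman and McKinnie proved in \cite[Theorem 3.4]{CM} that if $n\geq 2$ and $2^n\leq u^n(F)\leq u^2(F)<\infty$, then
\begin{equation}\label{old}
sl_2^n(F)\leq \prod_{i=2}^n\left(\frac{u^i(F)}{2}+1-2^{i-1}\right).
\end{equation}
For $n=3$ they also gave a bound that depends on $u^3(F)$ alone and is exponential in it \cite[Theorem 3.6]{CM}. In characteristic not $2$, the finiteness of the symbol lengths of a field with finite $u$-invariant is due to Saltman \cite{Saltman} and Krashen \cite{Krashen}. For fields of $p$-rank $r$, the known bound is $sl_p^{n+1}(F)\leq\binom{r}{n}$ (see \cite[Remark 3.1]{CM} and \cite{CM2}). We are not aware of later improvements of these general bounds.

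Our main result (Theorem \ref{main}) is that if $\chr(F)=2$, $m\geq n\geq 2$ and $\varphi\in I_q^nF$ has dimension $2m$, then $e^n(\varphi)$ has symbol length at most $(n-1)(m-n)+1$. Nothing else is assumed about $F$. Consequently,
\begin{equation}\label{new}
sl_2^n(F)\leq (n-1)\left(\frac{u^n(F)}{2}-n\right)+1
\end{equation}
whenever $2^n\leq u^n(F)<\infty$. One step of the proof works in every characteristic $p>0$ and lowers $\binom rn$ to $n(r-n)+1$ (Corollary \ref{prank}). The other step shows that $\varphi$ is Witt equivalent to a sum of fewer than $2^m$ $n$-fold Pfister forms (Theorem \ref{Pfister}).

Whether the symbol length of $e^n(\varphi)$, or the Pfister number of $\varphi$, admits any bound in terms of $n$ and $\dim\varphi$ has been asked in characteristic not $2$ (see \cite[Question 1.1]{Kahn}, \cite[Question 2.2]{BG} and \cite{BRV}). There, such bounds are known only for $n\leq 3$; see \cite[Section 5]{HOR} for a recent account. Our results answer both questions in characteristic $2$, for all $n$.

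In the last section we show that, as functions of $\dim\varphi$, the symbol length does grow linearly for each $n\geq2$, and the Pfister number does grow exponentially for each $n\geq 3$. For $n\geq 3$ we do not determine the best constants, and we do not prove that \eqref{new} has optimal growth as a function of $u^n(F)$ (see Remark \ref{open}).

\section{Preliminaries}

Let $\chr(F)=p$, and let $\Om_F^k$ be the space of absolute differential $k$-forms, with $\Om_F^0=F$ and $\Om_F^{-1}=0$. A form is \emph{exact} if it lies in $d\Om_F^{k-1}$, and \emph{logarithmic} if it equals $\frac{db_1}{b_1}\wg\dots\wg\frac{db_k}{b_k}$ for some $b_i\in F^\times$. There is a well-defined additive map
$$\wp:\Om_F^k\longrightarrow\Om_F^k/d\Om_F^{k-1}$$
with $\wp(a\mu)=(a^p-a)\mu$ for all $a\in F$ and all logarithmic $\mu$. Its cokernel is $H_p^{k+1}(F)$, and we write $[\omega]$ for the class of $\omega\in\Om_F^k$. The classes $[a\mu]$ are the \emph{symbols}. In particular, every class $[a\,db_1\wg\dots\wg db_k]$ is a symbol. For $b\in F^\times$, the product with $\frac{db}{b}$ induces a homomorphism $H_p^{k+1}(F)\to H_p^{k+2}(F)$.

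Now let $p=2$. All quadratic forms are nonsingular, and our reference for them is \cite{EKM}. We write $[a,b]$ for the form $aX^2+XY+bY^2$. Every form of dimension $2m$ is isometric to some $b_1[1,a_1]\perp\dots\perp b_m[1,a_m]$ with $b_i\in F^\times$. The class of $[a,b]$ in the Witt group $W_qF$ is additive in $a$ and in $b$. For $b\in F^\times$ we have
\begin{equation}\label{binary}
b[1,a]\cong[b,b^{-1}a],\qquad\text{and in particular}\qquad b[1,b]\cong[1,b].
\end{equation}
The group $W_qF$ is a module over the Witt ring $WF$ of symmetric bilinear forms, in which $2=0$ and $\langle b\rangle^2=\langle b^2\rangle=1$. The $n$-fold Pfister forms are the forms $\langle1,b_1\rangle\otimes\dots\otimes\langle1,b_{n-1}\rangle\otimes[1,a]$, and their scalar multiples generate $I_q^nF$. By \cite{Kato}, sending this Pfister form to $[a\frac{db_1}{b_1}\wg\dots\wg\frac{db_{n-1}}{b_{n-1}}]$ defines a surjective homomorphism
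$$e^n:I_q^nF\longrightarrow H_2^n(F)$$
with kernel $I_q^{n+1}F$. Thus $e^n(b\varphi)=e^n(\varphi)$ for $b\in F^\times$. By the Hauptsatz \cite[Theorem 23.7]{EKM}, $u^n(F)\geq 2^n$ unless $I_q^nF=0$.

For distinct finite subsets $S,T$ of a well-ordered set, we write $S\prec T$ if the largest element of their symmetric difference belongs to $T$. This is a well-ordering of the finite subsets. Given elements $t_i\in F^\times$, we put
$$\la_i=\frac{dt_i}{t_i},\qquad t_S=\prod_{i\in S}t_i,\qquad \la_S=\bigwedge_{i\in S}\la_i,$$
where the factors are taken in increasing order. Finally, $[r]=\{1,\dots,r\}$.

\section{Symbol Length and $p$-rank}

In this section $p$ is any prime. An $F$-linear combination of the forms $\la_S$, with $S\subseteq[r]$ and $|S|=k$, has up to $\binom rk$ terms. We show that its class needs only one symbol for each possible value of $\sigma(S)=\sum_{i\in S}i$. The proof begins with a Vandermonde computation that is familiar from the construction of rank condensers (see \cite{FG}).

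\begin{thm}\label{compress}
Let $\chr(F)=p$, $t_1,\dots,t_r\in F^\times$ and $1\leq k\leq r$. Then for any $a_S\in F$, the class of $\sum_{S\subseteq[r],\,|S|=k}a_S\la_S$ in $H_p^{k+1}(F)$ is a sum of at most $k(r-k)+1$ symbols.
\end{thm}

\begin{proof}
Throughout, $S$ and $T$ denote $k$-element subsets of $[r]$. The function $\sigma$ takes exactly $s=k(r-k)+1$ values on these sets. If $F$ is algebraic over $\mathbb F_p$, then $\Om_F^k=0$ and there is nothing to prove. Otherwise, choose $\rho\in F^p$ transcendental over $\mathbb F_p$, and for $j\geq0$ put
$$x_j=\sum_{i=1}^r\rho^{ij}t_i,\qquad \beta_j=dx_j\wg dx_{j+1}\wg\dots\wg dx_{j+k-1}.$$
For $S=\{i_1<\dots<i_k\}$, let $w_S=\prod_{a<b}(\rho^{i_b}-\rho^{i_a})$, a nonzero element of $F^p$. Since $d\rho=0$, the Vandermonde determinant gives
$$\beta_j=\sum_S\rho^{j\sigma(S)}w_St_S\la_S=\sum_c\rho^{jc}\gamma_c,\qquad\text{where}\quad \gamma_c=\sum_{\sigma(S)=c}w_St_S\la_S.$$
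The $s\times s$ matrix $(\rho^{jc})$, where $0\leq j<s$ and $c$ runs over the values of $\sigma$, is an invertible Vandermonde matrix. Hence every $\gamma_c$ belongs to $F\beta_0+\dots+F\beta_{s-1}$. Let $G$ be the image of this vector space in $H_p^{k+1}(F)$. It is a subgroup, and each of its elements is a sum of at most $s$ symbols. It therefore suffices to prove that $[y\la_S]\in G$ for all $S$ and all $y\in F$.

We use induction on $\sigma(S)$ and, for fixed $\sigma(S)$, induction on the order $\prec$. Put $c=\sigma(S)$. The group $G$ contains the class of
$$\frac{y^p}{w_St_S}\gamma_c=y^p\la_S+\sum_{\substack{\sigma(T)=c\\T\neq S}}f_T\la_T,\qquad\text{where}\quad f_T=\frac{y^pw_T}{w_S}\cdot\frac{t_T}{t_S}.$$
As $[y^p\la_S]=[y\la_S]$, it remains to show that each $[f_T\la_T]$ is in $G$. For $T\prec S$ this holds by induction. Suppose $T\succ S$, and let $j\in T\setminus S$ be the largest element of the symmetric difference. Since $y^pw_T/w_S\in F^p$, we have
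$$df_T=f_T\Big(\sum_{i\in T\setminus S}\la_i-\sum_{i\in S\setminus T}\la_i\Big),$$
and so
$$d(f_T\la_{T\setminus\{j\}})=\pm f_T\la_T+\sum_{i\in S\setminus T}\pm f_T\la_{(T\setminus\{j\})\cup\{i\}}.$$
Every $i\in S\setminus T$ is smaller than $j$, so the sets in the last sum have $\sigma<c$. By induction, the classes of these terms lie in $G$. The left-hand side is exact, and therefore $[f_T\la_T]\in G$.
\end{proof}

\begin{cor}\label{prank}
If $\chr(F)=p$, $[F:F^p]=p^r$ and $1\leq n\leq r$, then $sl_p^{n+1}(F)\leq n(r-n)+1$.
\end{cor}

\begin{proof}
If $t_1,\dots,t_r$ is a $p$-basis, the forms $\la_S$ with $|S|=n$ span $\Om_F^n$.
\end{proof}

\section{Symbol Length of $H_2^n(F)$}\label{secmain}

From now on $\chr(F)=2$. In this section we show that if $\varphi=b_1[1,a_1]\perp\dots\perp b_m[1,a_m]$ is in $I_q^nF$, then $e^n(\varphi)$ can be written using only the differentials of the $b_i$, however large the $2$-rank of $F$ may be. Theorem \ref{compress} then yields the main result.

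Fix $2$-independent elements $t_1,\dots,t_r\in F$. Extend them to a $2$-basis $(t_i)$ of $F$, indexed by a well-ordered set that has $[r]$ as an initial segment. The letters $A,S,T$ denote finite sets of indices. The elements $t_A$ form a basis of $F$ over $F^2$, and the $\la_S$ with $|S|=k$ form a basis of $\Om_F^k$ over $F$. The \emph{leading term} of a nonzero form $\sum y_S\la_S$ is its nonzero term with the largest $S$ for the order $\prec$. Note that the subsets of $[r]$ precede all other sets. For $x\in F$ we have
\begin{equation}\label{diff}
d(x^2t_A\la_T)=x^2t_A\,\theta_A\wg\la_T=x^2t_A\sum_{i\in A\setminus T}\la_{T\cup\{i\}},\qquad\text{where}\quad\theta_A=\sum_{i\in A}\la_i.
\end{equation}
Put
$$\Lambda^k=\bigoplus_{S\subseteq[r],\,|S|=k}F\la_S,\qquad N_S=\bigoplus_{A\neq\emptyset,\ \max A\in S}F^2t_A.$$
The additive map $\wp_0:\Om_F^k\to\Om_F^k$ given by $\wp_0(\sum y_S\la_S)=\sum(y_S^2+y_S)\la_S$ lifts $\wp$. Hence $[\omega]=0$ if and only if $\omega+\wp_0(\eta)$ is exact for some $\eta$. Moreover, $\wp_0(\mu)$ is exact for every logarithmic $\mu$.

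\begin{lem}\label{exact}
Let $\zeta\in\Om_F^k$ be exact.
\begin{enumerate}
\item[(a)] If $|S|=k$ and $\zeta=\sum_{T\preceq S}z_T\la_T$, then $z_S\in N_S$.
\item[(b)] If $\zeta\in\Lambda^k$, then $\zeta$ is a sum of forms $d(x^2t_A\la_T)$ with $x\in F$, $A,T\subseteq[r]$ and $|T|=k-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\zeta=\sum_At_A\zeta_A$, where $\zeta_A=\sum_{T\preceq S}z_{A,T}\la_T$ and $z_{A,T}\in F^2$. By \eqref{diff}, each $\zeta_A$ is a multiple of $\theta_A$ in the exterior algebra. Thus $\zeta_\emptyset=0$ and $\theta_A\wg\zeta_A=0$. Suppose that $A\neq\emptyset$ and that $j=\max A$ is not in $S$. The coefficient of $\la_{S\cup\{j\}}$ in $\theta_A\wg\zeta_A$ is
$$z_{A,S}+\sum_{i\in A\cap S}z_{A,(S\setminus\{i\})\cup\{j\}}.$$
Here $i<j$, so $(S\setminus\{i\})\cup\{j\}\succ S$ and all the terms of the sum vanish. Hence $z_{A,S}=0$ for every such $A$, which proves (a).

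(b) Suppose $\zeta\neq0$ has leading term $z_S\la_S$. By (a), $z_S=\sum_Ax_A^2t_A$, summed over sets $A$ with $\max A\in S$. These sets are contained in $[r]$, because $S$ is. By \eqref{diff}, the form $\sum_Ad(x_A^2t_A\la_{S\setminus\{\max A\}})$ belongs to $\Lambda^k$ and has leading term $z_S\la_S$. Subtract it from $\zeta$ and use induction on $S$.
\end{proof}

The next statement is a version of Kato's lemma from \cite{Kato}, adapted to the order $\prec$. Using that lemma to remove leading terms is a standard method for computing kernels of restriction maps; see for example \cite{AB}. We include a proof of the version we need.

\begin{lem}\label{Katolemma}
If $y\in F^\times$ and $y^2+y\in N_S$, then $y\la_S$ is the leading term of a logarithmic form.
\end{lem}

\begin{proof}
We use induction on $|S|$. If $S=\emptyset$, then $N_S=0$, so $y=1$ and the empty product will do. Otherwise let $j=\max S$, $S'=S\setminus\{j\}$ and $E=F^2(t_i:i<j)$. Write $y^2+y=w+t_jc$ with $w\in N_{S'}\subseteq E$ and $c\in E$. Then
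$$y=y'+t_jc,\qquad\text{where}\quad y'=y^2+w\in E.$$
We have $y'\neq0$, since $F^2\cap N_{S'}=0$. The element $z=y^2/y'$ satisfies
$$z^2+z=(y/y')^2(y^2+y')=(y/y')^2w\in N_{S'}.$$
By induction there is a logarithmic form $\mu'$ with leading term $z\la_{S'}$. It involves only the $\la_i$ with $i<j$. For $x=t_jy$, we have
$$\frac{dx}{x}\equiv\Big(1+\frac{t_jc}{y}\Big)\la_j=\frac{y'}{y}\la_j\quad\text{modulo}\quad\sum_{i<j}F\la_i.$$
Hence $\mu'\wg\frac{dx}{x}$ has leading term $z\frac{y'}{y}\la_S=y\la_S$.
\end{proof}

\begin{prop}\label{relations}
Suppose $\omega\in\Lambda^k$ and $[\omega]=0$ in $H_2^{k+1}(F)$. Then $\omega=\wp_0(\eta)+\zeta$, where $\eta\in\Lambda^k$ and $\zeta$ is a sum of forms $d(x^2t_A\la_T)$ with $x\in F$, $A,T\subseteq[r]$ and $|T|=k-1$.
\end{prop}

\begin{proof}
Choose $\eta\in\Om_F^k$ such that $\zeta=\omega+\wp_0(\eta)$ is exact. Suppose $\eta\notin\Lambda^k$, and let $y\la_S$ be its leading term. Then $S\not\subseteq[r]$, so every set occurring in $\omega$ precedes $S$. Thus $\zeta$ involves only sets $T\preceq S$, and its coefficient at $\la_S$ is $y^2+y$. By Lemmas \ref{exact}(a) and \ref{Katolemma}, some logarithmic form $\mu$ has leading term $y\la_S$. Since $\wp_0(\mu)$ is exact, we may replace $\eta$ by $\eta+\mu$, which involves only sets $T\prec S$. As $\prec$ is a well-ordering, finitely many such steps lead to $\eta\in\Lambda^k$. Then $\zeta\in\Lambda^k$, and Lemma \ref{exact}(b) applies.
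\end{proof}

We now lift these relations to the Witt group. For $S\subseteq[r]$, put $B_S=\prod_{i\in S}\langle1,t_i\rangle\in WF$. From $\langle t_i\rangle=1+\langle1,t_i\rangle$ and $\langle1,t_i\rangle^2=0$ we get
\begin{equation}\label{groupring}
\langle t_A\rangle=\sum_{S\subseteq A}B_S,\qquad B_SB_T=\begin{cases}B_{S\cup T}&\text{if }S\cap T=\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{structure}
Let $\varphi=b_1[1,a_1]\perp\dots\perp b_m[1,a_m]$, where $a_i\in F$ and $b_i\in F^2(t_1,\dots,t_r)^\times$. If $\varphi\in I_q^nF$, then there are $c_S\in F$ such that, in $W_qF$,
$$\varphi=\sum_{S\subseteq[r],\ |S|\geq n-1}B_S\,[1,c_S].$$
\end{thm}

\begin{proof}
Define an additive map $Q:\bigoplus_k\Lambda^k\to W_qF$ by $Q(a\la_S)=B_S[1,a]$, and put $M_k=\sum_{j\geq k}Q(\Lambda^j)$. Then $M_k\subseteq I_q^{k+1}F$, and $e^{k+1}(Q(\omega))=[\omega]$ for $\omega\in\Lambda^k$. We must prove that $\varphi\in M_{n-1}$.

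First, $\varphi\in M_0$. Indeed, let $b=\sum_Ax_A^2t_A\neq0$, with $A\subseteq[r]$ and zero terms omitted. By \eqref{binary} and additivity,
$$b[1,a]=[b,b^{-1}a]=\sum_A[x_A^2t_A,b^{-1}a]=\sum_A\langle t_A\rangle[1,x_A^2t_Ab^{-1}a],$$
and this lies in $M_0$ by \eqref{groupring}. By induction on $k$, it now suffices to show that
\begin{equation}\label{step}
M_k\cap I_q^{k+2}F\subseteq M_{k+1}\qquad\text{for all }k\geq0.
\end{equation}

An element of the left-hand side has the shape $Q(\omega)+\psi$ with $\omega\in\Lambda^k$ and $\psi\in M_{k+1}$. Applying $e^{k+1}$ gives $[\omega]=0$, so $\omega=\wp_0(\eta)+\zeta$ as in Proposition \ref{relations}. Every form $[1,y^2+y]$ is hyperbolic, so $Q(\wp_0(\eta))=0$. It remains to check that $Q(d(a\la_T))\in M_{k+1}$ when $a=x^2t_A\neq0$, $A,T\subseteq[r]$ and $|T|=k-1$. By \eqref{binary}, $\langle t_A\rangle[1,a]=\langle a\rangle[1,a]=[1,a]$. Hence \eqref{groupring} gives
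$$0=B_T(1+\langle t_A\rangle)[1,a]=\sum_{\emptyset\neq S\subseteq A\setminus T}B_{T\cup S}[1,a].$$
By \eqref{diff}, the terms with $|S|=1$ add up to $Q(d(a\la_T))$. All the other terms belong to $M_{k+1}$. This proves \eqref{step}.
\end{proof}

\begin{thm}\label{main}
Let $F$ be any field of characteristic $2$, and let $m\geq n\geq2$. For every form $\varphi\in I_q^nF$ of dimension $2m$, the symbol length of $e^n(\varphi)$ is at most $(n-1)(m-n)+1$. In particular, if $2^n\leq u^n(F)<\infty$, then
$$sl_2^n(F)\leq(n-1)\left(\frac{u^n(F)}{2}-n\right)+1.$$
\end{thm}

\begin{proof}
Scaling does not change $e^n(\varphi)$, so we may take $\varphi=b_1[1,a_1]\perp\dots\perp b_m[1,a_m]$ with $b_m=1$. Let $t_1,\dots,t_r$ be a maximal $2$-independent subfamily of $b_1,\dots,b_{m-1}$. Then $r\leq m-1$, and all the $b_i$ are in $F^2(t_1,\dots,t_r)$. By Theorem \ref{structure}, $e^n(\varphi)$ is the class of
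$$\sum_{S\subseteq[r],\ |S|=n-1}c_S\la_S.$$
If $r<n-1$, this is zero. Otherwise, by Theorem \ref{compress}, its symbol length is at most $(n-1)(r-n+1)+1\leq(n-1)(m-n)+1$.

For the last assertion, every class in $H_2^n(F)$ equals $e^n(\varphi)$ for some anisotropic $\varphi\in I_q^nF$. After adding hyperbolic planes we may assume that $\dim\varphi=u^n(F)$, which is at least $2^n\geq2n$.
\end{proof}

\begin{rem}
For $n=2$, the bounds \eqref{old} and \eqref{new} coincide. Let $n\geq3$ and $u^n(F)=2m\geq 2^n$. Since $u^i(F)\geq u^n(F)$ for $i\leq n$, the product in \eqref{old} is at least $(m-1)(m-3)$. So \eqref{new} is never weaker than \eqref{old}, and it is strictly stronger unless $n=3$ and $u^2(F)=8$. For $n=3$ it reads $sl_2^3(F)\leq u^3(F)-5$. For $u^4(F)=32$ it gives $sl_2^4(F)\leq37$, while the product in \eqref{old} is at least $1755$.
\end{rem}

\begin{cor}\label{top}
Suppose $n\geq2$, $I_q^nF\neq0$ and $I_q^{n+1}F=0$. Then $sl_2^n(F)$ is finite if and only if $u^n(F)$ is, and in that case
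$$\frac{u^n(F)-2}{2^n-2}\leq sl_2^n(F)\leq(n-1)\left(\frac{u^n(F)}{2}-n\right)+1.$$
\end{cor}

\begin{proof}
Every Pfister form has an orthogonal summand $[1,a]$, and $[1,a]+[1,a']=[1,a+a']$ in $W_qF$. Hence a sum of $s$ $n$-fold Pfister forms is Witt equivalent to a form of dimension $s(2^n-2)+2$. Since $e^n$ is injective here, this gives the first inequality. The second is Theorem \ref{main}.
\end{proof}

\section{Pfister Numbers}

In this section we use Theorem \ref{structure} to describe the Witt class of $\varphi$ itself. The \emph{$n$-Pfister number} of $\varphi\in I_q^nF$ is the least number of $n$-fold Pfister forms whose sum is Witt equivalent to $\varphi$.

\begin{thm}\label{Pfister}
Let $\chr(F)=2$ and $n\geq2$. Every form $\varphi\in I_q^nF$ of dimension $2m>0$ is Witt equivalent to a sum of at most $\sum_{k\geq n-1}\binom{m-1}{k}$ scalar multiples of $n$-fold Pfister forms. Its $n$-Pfister number is less than $2^m$.
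\end{thm}

\begin{proof}
The first assertion is invariant under scaling. As in the proof of Theorem \ref{main}, we may therefore assume that $\varphi=\sum B_S[1,c_S]$, summed over $S\subseteq[r]$ with $|S|\geq n-1$, where $r\leq m-1$. For such a set $S$, let $S'$ consist of its $n-1$ smallest elements, and put $P_S=\langle t_{S\setminus S'}\rangle B_{S'}$. If $S'\subseteq T\subseteq S$, then $T'=S'$. Expanding $B_{S\setminus S'}$ thus gives
$$B_S=\sum_{S'\subseteq T\subseteq S}P_T.$$
Since $[1,c]$ is additive in $c$, we can collect terms and obtain $\varphi=\sum P_T[1,c'_T]$, summed over $T\subseteq[r]$ with $|T|\geq n-1$. Each summand is a scalar multiple of an $n$-fold Pfister form, which proves the first assertion.

There are fewer than $2^{m-1}$ summands. The identity $\langle c\rangle\langle1,b\rangle=\langle1,c\rangle+\langle1,bc\rangle$ in $WF$ shows that a scalar multiple of an $n$-fold Pfister form is a sum of two $n$-fold Pfister forms. The second assertion follows.
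\end{proof}

\section{Lower Bounds}

In this section we show that, as functions of $\dim\varphi$, the bound of Theorem \ref{main} cannot be made sublinear and, for $n\geq 3$, that of Theorem \ref{Pfister} cannot be made subexponential. The first statement comes from the usual generic sums of symbols.

\begin{prop}\label{lower}
For all $m\geq n\geq2$ there are a field $F$ of characteristic $2$ and a form $\varphi\in I_q^nF$ of dimension $2m$ such that $e^n(\varphi)$ has symbol length $s=\lfloor\frac{m-1}{2^{n-1}-1}\rfloor$.
\end{prop}

\begin{proof}
We may assume $s\geq1$. Let $F_0$ be the perfect closure of the rational function field $\mathbb F_2(a_1,\dots,a_s)$. The $a_i$ are linearly independent over $\mathbb F_2$ in $F_0/\wp(F_0)$. Put $r=s(n-1)$ and $F=F_0((t_1))\cdots((t_r))$, with its standard valuation $v:F^\times\to\mathbb Z^r$. Write $\bar v$ for $v$ modulo $2$. The elements $t_1,\dots,t_r$ form a $2$-basis of $F$.

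Partition $[r]$ into sets $S_1,\dots,S_s$ of size $n-1$, and put $\omega=\sum_ia_i\la_{S_i}$. As in the proof of Corollary \ref{top}, the Witt class $\sum_iB_{S_i}[1,a_i]$ contains a form of dimension $s(2^n-2)+2\leq2m$, and hence a form $\varphi$ of dimension $2m$. We have $e^n(\varphi)=[\omega]$.

Let $\tau:F\to F_0$ take an iterated Laurent series to its constant term. Then $\tau(f^2)=\tau(f)^2$, and $\tau(f^2t_A)=0$ for $A\neq\emptyset$. By \eqref{diff}, the rule $[f\la_{[r]}]\mapsto\tau(f)$ defines a homomorphism $R:H_2^{r+1}(F)\to F_0/\wp(F_0)$. If $g=\sum_Ax_A^2t_A\neq0$, the nonzero summands have distinct values. So the coefficients of $\frac{dg}{g}=\sum_A\frac{x_A^2t_A}{g}\theta_A$ in the basis $(\la_i)$ lie in the valuation ring, and their residues form the vector $\bar v(g)$. On the valuation ring, $\tau$ is the residue map. Therefore
\begin{equation}\label{det}
R\Big(\Big[a\frac{dg_1}{g_1}\wg\dots\wg\frac{dg_r}{g_r}\Big]\Big)=a\det(\bar v(g_1),\dots,\bar v(g_r))\qquad(a\in F_0,\ g_i\in F^\times).
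\end{equation}

Suppose that $[\omega]$ is a sum of fewer than $s$ symbols. Choose one factor $\frac{db}{b}$ from each symbol, and let $E$ be the field generated over $F^2$ by these elements $b$. Then $[E:F^2]=2^j$ with $j<s$. The ramification index of $F/F^2$ equals its degree, so the same holds for $E/F^2$. Hence there are $g_1,\dots,g_j\in E^\times$ with $\bar v(g_1),\dots,\bar v(g_j)$ linearly independent, and then $E=F^2(g_1,\dots,g_j)$. Each chosen $db$ is a linear combination of $dg_1,\dots,dg_j$, and so
$$\Big[\omega\wg\frac{dg_1}{g_1}\wg\dots\wg\frac{dg_j}{g_j}\Big]=0.$$
Since $j<s$, the span of $\bar v(g_1),\dots,\bar v(g_j)$ has zero intersection with some summand $\mathbb F_2^{S_h}$ of $\mathbb F_2^r=\bigoplus_i\mathbb F_2^{S_i}$. Choose $g_{j+1},\dots,g_{r-n+1}\in F^\times$ such that $\bar v(g_1),\dots,\bar v(g_{r-n+1})$ is a basis of a complement of $\mathbb F_2^{S_h}$. Multiply the last equation by the logarithmic differentials of these further elements and apply \eqref{det}. We obtain $\sum_i\varepsilon_ia_i\in\wp(F_0)$ with $\varepsilon_i\in\mathbb F_2$ and $\varepsilon_h=1$, a contradiction.
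\end{proof}

For Pfister numbers we adapt the argument that Brosnan, Reichstein and Vistoli \cite{BRV} gave for $n=3$ in characteristic not $2$. It rests on two known results.

\begin{prop}[{Karpenko; see \cite[Theorem 2.1]{KM}}]\label{incompressible}
Let $D$ be a central division algebra of degree $2^\ell$ over a field $K$, and let $M$ be the function field of its Severi--Brauer variety. Every field between $K$ and $M$ that splits $D$ has transcendence degree $2^\ell-1$ over $K$.
\end{prop}

\begin{prop}[{\cite{Kato2}; see also \cite[Section 4]{Totaro}}]\label{residue}
Let $L$ be a discretely valued field of characteristic $2$ with uniformizer $z$ and residue field $\bar L$. Let $\omega$ be a sum of forms $a\frac{db_1}{b_1}\wg\dots\wg\frac{db_k}{b_k}$ with $a$ integral and the $b_i$ units. If $[\omega\wg\frac{dz}{z}]=0$ in $H_2^{k+2}(L)$, then the reduction of $\omega$ has trivial class in $H_2^{k+1}(\bar L)$.
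\end{prop}

\begin{prop}\label{lowerPf}
For every $n\geq3$ there is $c_n>0$ with the following property. For all large $\ell$, there are a field $F$ of characteristic $2$ and a form in $I_q^nF$ of dimension $2^{n-2}(\ell+1)$ whose $n$-Pfister number is at least $c_n2^{\ell/2}$.
\end{prop}

\begin{proof}
Over the rational function field $K=\mathbb F_2(a_1,b_1,\dots,a_\ell,b_\ell)$, consider
$$\psi=b_1[1,a_1]\perp\dots\perp b_\ell[1,a_\ell]\perp[1,a_1+\dots+a_\ell]\in I_q^2K.$$
Under the identification of $H_2^2(K)$ with the $2$-torsion of the Brauer group, $e^2(\psi)=[\sum_ia_i\frac{db_i}{b_i}]$ is the class of the generic tensor product $D$ of $\ell$ quaternion algebras. This is a division algebra of degree $2^\ell$. Let $M$ be as in Proposition \ref{incompressible}, and let $F=M(z_1,\dots,z_{n-3})$ with indeterminates $z_i$. Since $\psi_M\in I_q^3M$, the form
$$\varphi=\langle1,z_1\rangle\otimes\dots\otimes\langle1,z_{n-3}\rangle\otimes\psi$$
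lies in $I_q^nF$. Let $s$ be its $n$-Pfister number.

The orthogonal sum of $\varphi$ and $s$ suitable $n$-fold Pfister forms is hyperbolic, of dimension $N=2^ns+2^{n-2}(\ell+1)$. Let $L\subseteq F$ be generated over $K(z_1,\dots,z_{n-3})$ by the $ns$ entries of these Pfister forms and the $N^2$ coordinates of a hyperbolic basis. Then $\varphi_L\in I_q^nL$, and so
$$0=e^{n-1}(\varphi_L)=\Big[\sum_ia_i\frac{db_i}{b_i}\wg\frac{dz_1}{z_1}\wg\dots\wg\frac{dz_{n-3}}{z_{n-3}}\Big]\quad\text{in }H_2^{n-1}(L).$$
Apply Proposition \ref{residue} to the restriction to $L$ of the $z_{n-3}$-adic valuation, then to the $z_{n-4}$-adic valuation on its residue field, and so on. We arrive at a field between $K$ and $M$ that splits $D$. Passing to a residue field does not increase the transcendence degree over $K$. Proposition \ref{incompressible} therefore gives $n-3+ns+N^2\geq2^\ell-1$, and the assertion follows.
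\end{proof}

\begin{rem}\label{open}
For $m\geq n\geq 2$, let $L(n,m)$ be the largest symbol length of $e^n(\varphi)$, taken over all fields $F$ of characteristic $2$ and all $\varphi\in I_q^nF$ of dimension $2m$. Theorem \ref{main} and Proposition \ref{lower} give
$$\left\lfloor\frac{m-1}{2^{n-1}-1}\right\rfloor\leq L(n,m)\leq(n-1)(m-n)+1.$$
The two sides agree for $n=2$, and they determine the order of growth in $m$ for every $n$. The corresponding question for $u^n(F)$ is left open when $n\geq3$: we do not know whether there are fields with arbitrarily large finite $u^n(F)$ for which $sl_2^n(F)/u^n(F)$ stays bounded away from zero. By Corollary \ref{top}, it would suffice to find fields with $I_q^{n+1}F=0$ and arbitrarily large finite $u^n(F)$.
\end{rem}

\end{document}
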